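\documentclass[10pt]{amsart}
\usepackage[top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\T}{\mathfrak{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On the existence of Fourier-Mukai kernels in the stable range}
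\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orlov's representability theorem, as extended by Canonaco and Stellari, says that an exact functor $F:D^b_{\mathrm{Coh}}(X)\to D^b_{\mathrm{Coh}}(Y)$ is a Fourier-Mukai transform if there are no negative Ext groups between the images of sheaves. We prove that over $\overline{\Q}$ it is enough to exclude Ext groups in degrees $\leq -\dim X$. In particular, every exact functor of cohomological amplitude less than $\dim X$ has a unique kernel. Over any algebraically closed field of characteristic zero such a functor has a unique kernel on $X\times_{\Q}Y$. This kernel comes from $X\times Y$ if one of the two varieties is defined over $\overline{\Q}$, and we show by an example that otherwise it need not.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero, smooth projective varieties $X$ and $Y$ over $k$ with $n=\dim X\geq 1$, and an exact functor
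$$F:D^b_{\mathrm{Coh}}(X)\to D^b_{\mathrm{Coh}}(Y).$$
One would like to know when $F$ is isomorphic to a Fourier-Mukai transform
$$\Phi_K(-)=Rp_{2*}(K\stackrel{L}{\otimes}Lp_1^*(-)),\qquad K\in D^b_{\mathrm{Coh}}(X\times Y).$$
By Orlov's theorem \cite{orlov} this is so if $F$ is fully faithful. Canonaco and Stellari \cite{twisted} showed, in any characteristic, that it suffices to have $\Hom(FA,FB[-j])=0$ for all coherent sheaves $A,B$ and all $j\geq1$. Genovese \cite{genovese} proved uniqueness of kernels under a related vanishing hypothesis. Rizzardo \cite{rizzardo} attached to an arbitrary $F$ the sheaves that must be the cohomology sheaves of its kernel, and she treated a class of functors with source a curve which lie outside the scope of \cite{twisted}.

The conjecture that a kernel always exists \cite{BLL} was disproved by Rizzardo, Van den Bergh and Neeman \cite{RVN}, and there are now several other counterexamples \cite{vologodsky,RRV,kung,CO}. The obstructions to constructing a kernel have coefficients in the groups $\Hom(FA,FB[-j])$, and the hypothesis of \cite{twisted} removes all of these coefficients. We show that the first $n-1$ of them may be arbitrary. Our hypothesis is
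\begin{equation}\label{star}
\Hom(FA,FB[-j])=0\quad\text{for all }A,B\in\mathrm{Coh}(X)\text{ and all }j\geq n.
\end{equation}
It holds whenever $F$ has amplitude less than $n$, that is, $F(\mathrm{Coh}(X))\subset D^{[a,a+n-1]}_{\mathrm{Coh}}(Y)$ for some $a$. The kernel that we obtain lives at first on the product over the prime field.

\begin{theorem}\label{lift}
If $F$ satisfies \eqref{star}, there is an object $\K\in D_{\mathrm{qc}}(X\times_{\Q}Y)$, unique up to isomorphism, such that $F\cong\Phi_{\K}$ as exact functors. Equivalently, $F$ lifts to an exact functor of stable $\infty$-categories, and the lift is unique up to equivalence.
\end{theorem}

From this we deduce a representability theorem in the usual sense.

\begin{theorem}\label{main}
Assume that $F$ satisfies \eqref{star} and that one of the following holds:
\begin{enumerate}
\item $X$ or $Y$ can be defined over $\overline{\Q}$ (for instance, $k=\overline{\Q}$);
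\item $\Hom(FA,FB[-j])=0$ for all $A,B\in\mathrm{Coh}(X)$ and $j\geq2$ (for instance, $n\leq2$).
\end{enumerate}
Then $F\cong\Phi_K$ for some $K\in D^b_{\mathrm{Coh}}(X\times Y)$. In case (1), $K$ is unique up to isomorphism.
\end{theorem}

In case (1) the functor itself need not be defined over $\overline{\Q}$. For example, every exact functor of amplitude less than $n$ with source $\pr^n_{\mathbb{C}}$ is a Fourier-Mukai transform. The arithmetic hypothesis cannot be dropped, and the bound in (2) cannot be raised:

\begin{theorem}\label{example}
Suppose $k\neq\overline{\Q}$. Let $E$ be an elliptic curve over $k$ with transcendental $j$-invariant, and let $X=E\times\pr^{n-1}$ with $n\geq3$. Then $D^b_{\mathrm{Coh}}(X)$ has an exact endofunctor of amplitude $2$ which is not isomorphic to $\Phi_K$ for any $K\in D^b_{\mathrm{Coh}}(X\times X)$.
\end{theorem}

There is little room to weaken \eqref{star}. If vanishing is required only for $j\geq n+1$, uniqueness fails: on an elliptic curve $\mathrm{id}\oplus\mathrm{id}[1]$ has two non-isomorphic kernels \cite{nonunique}. If it is required only for $j\geq n+2$, existence fails: the functor of \cite[Theorem 1.4]{RVN} has $n=3$ and amplitude $4$. We do not address existence in the one case between.

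The main step is Theorem \ref{vanishing}. It implies that the cohomology of $\mathrm{Coh}(X)$, viewed as an abstract category, with coefficients in $\Hom(F-,F-[-j])$ vanishes in all positive degrees for every $j\geq1$. This has to be proved before $F$ is known to have a kernel, so only the triangulated structure is available. In Section \ref{diagrams} we develop a way of modifying finite diagrams of sheaves which needs nothing more, and in Section \ref{sec:vanishing} we use it to prove the vanishing. Sections \ref{lifting}, \ref{descent} and \ref{sec:example} contain the proofs of the three theorems.

Some of the ingredients have older models. The moves of Section \ref{diagrams} are a variant of strong shift equivalence \cite{williams}. Separating weights by tensoring with a matrix is suggested by the action of Witt vectors on the $K$-theory of nilpotent endomorphisms \cite{weibel}, and encoding a diagram by a family of subspaces is a classical device \cite{brenner}. Hochschild obstructions to the existence of kernels were studied in \cite{scalar,RVN}. Vologodsky \cite{vologodsky} found functors over $\mathbb{F}_p$ with a lift that is not linear over the ground field, and Theorem \ref{example} is an analogue in characteristic zero.

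\subsection*{Notation}
We write $\A=\mathrm{Coh}(X)$ and $D(X)=D^b_{\mathrm{Coh}}(X)$, with its standard $t$-structure, and $\mathcal{D}(X)$ for the corresponding stable $\infty$-category. Sheaves on $X$ are coherent, and essentially small categories are tacitly replaced by small ones. Unadorned products, tensor products and duals $(-)^*$ are over $k$. From now on pullbacks and pushforwards are derived.

Exact functors between the triangulated categories $D(X)$, $D(Y)$ are $k$-linear; exact functors of $\infty$-categories need not be. By \cite[Theorem 1.1]{generators} every exact functor $Z$ of the first kind has exact adjoints $Z^L$ and $Z^R$.

A \emph{sufficiently negative bundle} is a finite sum $P$ of copies of $\Ol_X(-m)$, where $\Ol_X(1)$ is ample and $m\gg0$ depends on the objects chosen so far. For a given $E\in D(X)$, Serre's theorems give $\Hom(P[-b],E)=\Hom(P,\mathscr{H}^b(E))$, and $P$ can be chosen to surject onto $\mathscr{H}^b(E)$. Hence for $E\in D^{[a,b]}$ with $a<b$ there is a triangle
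\begin{equation}\label{shorten}
P[-b]\to E\to E'\to P[1-b],\qquad E'\in D^{[a,b-1]}.
\end{equation}

\section{Modifying diagrams of sheaves}\label{diagrams}

Say that an exact functor $Z:D(X)\to D(X)$ has \emph{level} $\geq c$ if $Z(D^{\leq0})\subset D^{\leq-c}$. Levels add under composition. In this section we consider finite diagrams of sheaves together with arrows $A\to ZB$ of positive level, and we show how to make some of these arrows vanish. We begin with two elementary lemmas.

\begin{lemma}\label{level}
Let $Z$ have level $\geq c$ and let $A,B$ be sheaves. Then $Z^LA\in D^{\geq c}$. If $c>n$, then $\Hom(A,ZB)=0$.
\end{lemma}

\begin{proof}
By adjunction $Z^R(D^{\geq0})\subset D^{\geq c}$. The functor $Z^L$ is conjugate to $Z^R$ by the Serre functor, which is $t$-exact up to a shift. The last assertion holds because $\A$ has homological dimension $n$.
\end{proof}

\begin{lemma}\label{factor}
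Let $G\xrightarrow{a}B\xrightarrow{s}Q$ be morphisms with $sa=0$, where $G\in D^{\geq1}$, $B\in\A$ and $Q\in D^{\leq0}$. Then $s$ factors through a monomorphism of sheaves $t:B\to V$ with $ta=0$.
\end{lemma}

\begin{proof}
Let $V$ be a cone of $a$. Then $V\in D^{\geq0}$, the map $B\to\mathscr{H}^0(V)$ is injective, and $s$ extends to $V$. If $V\in D^{[0,b]}$ with $b\geq1$, take a triangle $P[-b]\to V\to V'$ as in \eqref{shorten} with $\Hom(P[-b],Q)=0$. The three properties pass to $V'\in D^{[0,b-1]}$. After $b$ steps we reach a sheaf.
\end{proof}

Let $\Lambda$ be a $k$-linear category with finitely many objects and finite dimensional morphism spaces $\Lambda(i,j)$. A \emph{diagram} is a $k$-linear functor $S:\Lambda\to\A$. A \emph{step} from $S$ to $S'$ is a triple $(U,u,e)$, where $U$ is a finite dimensional vector space, $u\in\End(U)$ has trace $1$, and $e:S\otimes U\to S'$ is a morphism of diagrams.

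\begin{definition}\label{move}
Let $M$ be an exact endofunctor of $D(X)$, and let $N$ be a finite dimensional $\Lambda$-bimodule, contravariant in the first variable. A \emph{representation} of $(\Lambda,N)$ is a diagram $S$ with a bimodule map
$$\varphi:N(i,j)\to\Hom(S(i),MS(j)).$$
A \emph{move} from $(S,\varphi)$ to $(S',\varphi')$ consists of a step $(U,u,e)$ and a bimodule map $b:N(i,j)\to\Hom(S'(i),MS(j)\otimes U)$ such that
$$b(x)\circ e=\varphi(x)\otimes1_U,\qquad \varphi'(x)=M(e)\circ(1\otimes u)\circ b(x).$$
\end{definition}

For $\Lambda=N=k$, a representation is a sheaf $C$ with a morphism $C\to MC$. The following proposition is all that will be used from this section.

\begin{proposition}\label{tool}
\begin{enumerate}
\item Let $M$ have level $\geq2$. Every representation of $(\Lambda,N)$ can be changed by finitely many moves into a representation $(S',\varphi')$ such that $\varphi'$ vanishes on $N(i,j)$ whenever $\Lambda(j,i)=0$.
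\item Let $M$ have level $\geq1$. Every pair $(C,\varphi:C\to MC)$ can be changed by finitely many moves into a pair $(C',\varphi')$ for which there are an epimorphism of sheaves $p:B\to C'$ and a morphism $\psi:C'\to MB$ with $\varphi'=M(p)\psi$ and $\varphi'p=0$.
\end{enumerate}
\end{proposition}

The idea is to kill an arrow $x:S(i)\to MS(j)$ by enlarging $S(j)$. The other arrows extend to the enlarged diagram if their composites with $x$ vanish. These composites have higher level, so they can be killed first by descending induction. Since $M$ has no enhancement, cones have to be chosen along the way. We keep track of the choices by making them for all possible sequences of steps at once.

Let $D_\Lambda$ be the bounded derived category of the abelian category of diagrams. Evaluation $\ev_i$ at an object $i$ has the exact left and right adjoints
$$\ind_i(E)=\Lambda(i,-)\otimes E,\qquad\coind_i(E)=\Lambda(-,i)^*\otimes E,$$
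and these adjunctions pass to the derived categories.

By a \emph{tree} $\T$ we mean a rooted tree, with edges directed away from the root, carrying a diagram $S_\nu$ at each vertex and a step $(U,u,e)$ from $S_\nu$ to $S_{\nu'}$ on each edge $\nu\to\nu'$. A \emph{family} $P$ on $\T$ consists of objects $P_\nu\in D_\Lambda$ and, for each edge, a transition map $\tau:P_\nu\otimes U\to P_{\nu'}$. Morphisms of families are required to commute with the transition maps. The diagrams $S_\nu$ form a family $S$, with $\tau=e$.

A \emph{triangle} of families is a sequence of morphisms $P'\to P\to P''\to P'[1]$ which is distinguished at each vertex. Every morphism of families belongs to a triangle: choose a cone at each vertex and apply axiom TR3 on each edge. Exact $k$-linear functors act on families and preserve triangles. For $w\geq0$, let $P\langle w\rangle$ be the family with the same objects as $P$ and with transition maps $\tau\circ(1\otimes u^w)$.

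A \emph{cell} of level $\geq c$ and weight $w$ is a family
$$(\coind_i\circ Z\circ\ev_j)(S)\langle w\rangle,$$
where $Z$ has level $\geq c$. A morphism $x$ from $S$ to this cell is a collection of arrows $x_\nu:S_\nu(i)\to ZS_\nu(j)$ such that on each edge
\begin{equation}\label{transition}
x_{\nu'}\circ e(i)=Z(e(j))\circ(x_\nu\otimes u^w).
\end{equation}
We call the cell \emph{off-diagonal} if $\Lambda(j,i)=0$. Let $\Cl(c,w)$ be the class of finite iterated extensions of cells of level $\geq c$ and weight $\geq w$, including zero.

\begin{definition}
A \emph{system} is a tree with a morphism of families $\sigma:S\to W$, where $W\in\Cl(1,1)$, subject to two conditions.
\begin{enumerate}
\item Each edge $\nu\to\nu'$ is labelled by a morphism $b:S_{\nu'}\to W_\nu\otimes U$ such that $be=\sigma_\nu\otimes1_U$ and $\sigma_{\nu'}=\tau b$.
\item For each vertex $\nu$, each step $(U,u,e)$ from $S_\nu$ and each $b$ with $be=\sigma_\nu\otimes1_U$, some edge starting at $\nu$ carries this step and this label.
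\end{enumerate}
A morphism $x:S\to P$ is \emph{controlled} if $x=g\sigma$ for a morphism of families $g:W\to P$.
\end{definition}

Every diagram is the root of a \emph{trivial} system, in which $W=0$ and the vertices are the finite sequences of steps. The next lemma allows us to add arrows and to impose relations.

\begin{lemma}\label{refine}
In a system, let $x=g\sigma:S\to P$ be controlled and let $h:P'\to P$ be a morphism of families, with $P\in\Cl(2,1)$ and $P'\in\Cl(1,1)$. Suppose that $x_\nu=h_\nu x'_\nu$ for some vertex $\nu$ and some $x'_\nu:S_\nu\to P'_\nu$. Then there are a system $(\T',W',\sigma')$ and a map $\T'\to\T$, preserving diagrams and steps and sending the root to $\nu$, with the following properties. Controlled morphisms pull back to controlled morphisms, and $x'_\nu$ extends to a controlled morphism $x'=g'\sigma'$ with $hx'=x$ on $\T'$. If $g=0$, then $hg'=0$.
\end{lemma}

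\begin{proof}
Choose a triangle
$$P[-1]\to W'\xrightarrow{(\pi,g')}W\oplus P'\xrightarrow{(g,-h)}P.$$
Then $W'\in\Cl(1,1)$. At the root let $\sigma'$ be a lift of $(\sigma_\nu,x'_\nu)$. Suppose that a vertex $\mu$ of $\T'$ has been constructed, together with its image $\bar\mu$ in $\T$ and a map $\sigma'_\mu$ with $\pi\sigma'_\mu=\sigma_{\bar\mu}$. Attach to $\mu$ one edge for each step $(U,u,e)$ and each $b'$ with $b'e=\sigma'_\mu\otimes1$. Send it to an edge starting at $\bar\mu$ with the same step and with label $(\pi\otimes1)b'$, and put $\sigma'=\tau b'$ at the new vertex. The identity $\pi\sigma'=\sigma$ persists, and the assertions follow from it and from $hg'=g\pi$.
\end{proof}

We call the new system a \emph{refinement}. If a morphism of families on $\T$ vanishes at a vertex of a refinement, it vanishes at the image of that vertex in $\T$.

We will also enlarge $\Lambda$. Let $\Gamma_r$ be the $k$-linear category generated by arrows
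$$s_l\xrightarrow{\iota_l}\bullet\xrightarrow{\pi_l}q_l\qquad(1\leq l\leq r)$$
with the relations $\pi_l\iota_l=0$, so that $\Gamma_r(s_l,q_l)=0$. A vector space $U$ with subspaces $U_1,\dots,U_r$ defines a functor on $\Gamma_r$ with values $U_l\to U\to U/U_l$.

\begin{lemma}\label{shape}
Let $\nu$ be a vertex of a system over $\Lambda$, and let $S'$ be a diagram over $\Lambda\otimes\Gamma_r$ whose restriction to $\Lambda\otimes\bullet$ is $S_\nu$. Then $S'$ is the root of a system over $\Lambda\otimes\Gamma_r$ whose tree maps to the given one, compatibly with restriction of diagrams and steps. Controlled arrows $S(i)\to ZS(j)$ give controlled arrows $S'(i,\bullet)\to ZS'(j,\bullet)$ of the same weight.
\end{lemma}

\begin{proof}
Restriction has the exact right adjoint $R=-\otimes\Gamma_r(-,\bullet)^*$, and $R\circ\coind_i=\coind_{(i,\bullet)}$. Take $W'=RW$ and let $\sigma'$ be adjoint to $\sigma$. Build the tree as in Lemma \ref{refine}, sending an edge with label $b'$ to an edge which carries the restricted step and the label adjoint to $b'$. Since $R$ takes cells to cells, $W'\in\Cl(1,1)$. The adjoint of $g\sigma$ is $R(g)\sigma'$.
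\end{proof}

\begin{lemma}\label{kill}
The following hold in every system, over every $\Lambda$.
\begin{itemize}
\item[$(\mathrm{A}_d)$] For $d\geq2$, a controlled morphism $S\to P$ with $P\in\Cl(d,2)$ vanishes at some vertex.
\item[$(\mathrm{B}_d)$] For $d\geq1$, a controlled morphism from $S$ to an off-diagonal cell of level $\geq d$ and weight $\geq1$ vanishes at some vertex. If $d\geq2$, finitely many such morphisms vanish at a common vertex.
\end{itemize}
\end{lemma}

\begin{proof}
For $d>n$, Lemma \ref{level} gives $\Hom(S_\nu,P_\nu)=0$, so $(\mathrm{A}_d)$ holds. We argue by descending induction.

\textbf{I. $(\mathrm{A}_{d+1})$ implies $(\mathrm{B}_d)$:} Put $\tilde Z=\coind_iZ\ev_j$, where $Z$ has level $\geq d$ and $\Lambda(j,i)=0$, and let $x:S\to\tilde ZS\langle w\rangle$ be controlled. The composite
$$\tilde Z(\sigma)\circ x:S\to\tilde ZW\langle w\rangle$$
is controlled. Its target lies in $\Cl(d+1,2)$, because $W\in\Cl(1,1)$ and $\ev_j\coind_l=\Lambda(j,l)^*\otimes-$. So it vanishes at some vertex $\nu$, and we drop the index $\nu$.

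Let $a:Z^LS(i)\to S(j)$ be adjoint to $x$. The vanishing just obtained says that $\sigma(j)a=0$. By Lemmas \ref{level} and \ref{factor}, $\sigma(j)$ factors as $S(j)\xrightarrow{t}V\to W(j)$, where $t$ is a monomorphism of sheaves and $ta=0$. Let $e:S\to S'$ be the pushout of $\ind_j(t)$ along the counit $\ind_jS(j)\to S$. There is an exact sequence of diagrams
$$0\to\ind_jS(j)\to S\oplus\ind_jV\to S'\to0.$$
The maps $\sigma$ and $\ind_jV\to W$ agree on $\ind_jS(j)$, so $\sigma$ factors through $e$. Hence the step $(k,1,e)$ occurs on an edge $\nu\to\nu'$.

Now $e(j)$ factors through $t$, so $Z(e(j))x=0$. Moreover $e(i)$ is an isomorphism, since $\Lambda(j,i)=0$. By \eqref{transition}, $x_{\nu'}=0$.

If $d\geq2$, Lemma \ref{refine} with $P'=0$ gives a refinement on which $x$ vanishes identically. We can then go on to the next morphism in a finite list.

\textbf{II. $(\mathrm{B}_d)$ implies $(\mathrm{A}_d)$ for a single cell:} Let $d\geq2$, and let $x$ be a controlled arrow $S(i)\to ZS(j)$ of level $\geq d$ and weight $w\geq2$. Write $S_0$ and $x_0$ for the values at the root. As $k$ has characteristic zero, there is $\zeta\neq-1$ with $\zeta^w=-1$. Put
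$$U=k^2,\qquad u=(1+\zeta)^{-1}\mathrm{diag}(1,\zeta).$$
Then $\tr u=1$ and $\tr u^w=0$. The step $(U,u,\mathrm{id})$ leads to a vertex $\nu$ with $S_\nu=S_0\otimes U$ and $x_\nu=x_0\otimes u^w$.

Choose three distinct lines $U_l\subset U$. The endomorphisms of the form $U\to U/U_l\to U_l\to U$ span the space of traceless endomorphisms, so
$$u^w=\sum_{l=1}^3\iota_l\lambda_l\pi_l,\qquad\lambda_l:U/U_l\to U_l.$$
Apply Lemma \ref{shape} to the diagram $S'=S_0\otimes(U_l\to U\to U/U_l)_l$. At the root we have arrows $x_l=x_0\otimes\lambda_l:S'(i,q_l)\to ZS'(j,s_l)$ satisfying
\begin{equation}\label{sum}
x=\sum_lZ(\iota_l)\,x_l\,\pi_l.
\end{equation}
Give these arrows weight $w$. The right side of \eqref{sum} is then induced by a morphism of families from the sum of their three cells to the cell of $x$. By Lemma \ref{refine} there is a refinement in which the $x_l$ are controlled and \eqref{sum} holds at all vertices. The three cells are off-diagonal because $\Gamma_3(s_l,q_l)=0$. By $(\mathrm{B}_d)$ the $x_l$ vanish at a common vertex, and $x$ vanishes there too.

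\textbf{III. $(\mathrm{A}_d)$ in general:} We use induction on the number of cells, for all systems at once. Take a triangle $P'\xrightarrow{h}P\to P''\to P'[1]$ where $P',P''\in\Cl(d,2)$ have fewer cells than $P$. At some vertex the composite of $x:S\to P$ with $P\to P''$ vanishes, so $x$ lifts to $P'$ there. By Lemma \ref{refine}, after refining we have $x=hx'$ with $x'$ controlled. Then $x'$ vanishes at some vertex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tool}]
(1) Start from the trivial system with root $S$, and choose bases of the spaces $N(i,j)$. The arrows $\varphi(x)$, for $x$ in these bases, define at the root a morphism from $S$ to a finite sum $P'$ of cells with $Z=M$ and weight $1$. The finitely many linear equations expressing that $\varphi$ is a bimodule map take the form $h\varphi=0$, where $h:P'\to P$ is a morphism of families and $P$ is another sum of such cells.

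Apply Lemma \ref{refine} with $g=0$. Since $hg'=0$, each vertex of the resulting system carries a representation $g'\sigma'$ of $(\Lambda,N)$, and for each edge with label $b$ the map $(g'\otimes1)b$ defines a move. Now apply $(\mathrm{B}_2)$ to the basis elements of those $N(i,j)$ with $\Lambda(j,i)=0$.

(2) Let $\Lambda$ be generated by one arrow $p:1\to2$. Start from the trivial system on the diagram $\mathrm{id}:C\to C$. By Lemma \ref{refine} with $P=0$, we extend $\varphi$ to a controlled arrow $\psi:S(2)\to MS(1)$ of weight $1$. Along each edge the pair $(S(2),M(p)\psi)$ changes by a move. The arrow $M(p)\psi p:S(1)\to MS(2)$ is controlled and off-diagonal, so it vanishes at some vertex by $(\mathrm{B}_1)$. Take $C'=S(2)$ at that vertex. To make $p$ surjective, put $B=S(1)\oplus P$, where $P$ is a sufficiently negative bundle surjecting onto $C'$, and extend $\psi$ by zero. The equations persist because $\Hom(P,MC')=0$.
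\end{proof}

\section{A vanishing theorem}\label{sec:vanishing}

Let $I$ be a small category and $N$ a functor from $I^{\mathrm{op}}\times I$ to $k$-vector spaces. We write $H_p(I;N)$ for the homology of the Hochschild-Mitchell complex
$$C_p(I;N)=\bigoplus_{i_0\to\dots\to i_p}N(i_p,i_0).$$
No linear structure on $I$ is used here. The dual complex computes the Baues-Wirsching cohomology $H^p(I;T)$ of the bifunctor $T(i,j)=N(j,i)^*$, see \cite{BW}.

\begin{theorem}\label{vanishing}
Let $M$ be an exact endofunctor of $D(X)$ of level $\geq2$, and put $N_M(A,B)=\Hom(A,MB)$. Then $H_p(\A;N_M)=0$ for all $p>0$.
\end{theorem}

We need two general facts. Let $\Tw(I)$ be the category whose objects are the arrows $f:a\to b$ of $I$, a morphism from $f$ to $f':a'\to b'$ being a factorization $a\to a'\xrightarrow{f'}b'\to b$ of $f$. Then $f\mapsto N(b,a)$ is a functor $\tilde N$ on $\Tw(I)$, and there is a natural isomorphism
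\begin{equation}\label{tw}
H_p(\Tw(I);\tilde N)\xrightarrow{\ \cong\ }H_p(I;N).
\end{equation}
It sends a chain $f_0\to\dots\to f_p$ with coefficient $x\in N(b_0,a_0)$ to the chain $a_0\to\dots\to a_p$, with $x$ restricted along $a_p\to b_0$. To see that it is an isomorphism, it suffices to treat the projective bifunctors $k[I(-,s)\times I(t,-)]$. For these it is induced by the homotopy equivalence $\Tw(J)\to J$, where $J$ is the category of sequences $t\to a\to s$.

Next, a functor $E:I\to\A$ and a natural map $\varphi:N(i,j)\to N_M(Ei,Ej)$ induce a map $(E,\varphi)_*:H_*(I;N)\to H_*(\A;N_M)$, which depends linearly on $\varphi$. The definition of a move applies verbatim to such pairs.

\begin{lemma}\label{homotopy}
Let $M$ be any exact endofunctor of $D(X)$.
\begin{enumerate}
\item If $e:E\to E'$ and $b:N(i,j)\to N_M(E'i,Ej)$ are natural, then $(E,b\circ e)_*=(E',M(e)\circ b)_*$.
\item Moves do not change $(E,\varphi)_*$.
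\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a chain homotopy sends $(i_0\to\dots\to i_p;x)$ to
$$\sum_l(-1)^l\,(Ei_0\to\dots\to Ei_l\to E'i_l\to\dots\to E'i_p;\ b(x)).$$
For (2), part (1) shows that the result of a move induces the same map as $(E\otimes U,\varphi\otimes u)$. So it suffices to prove $(E\otimes U,\varphi\otimes u)_*=\tr(u)(E,\varphi)_*$ for every $u\in\End(U)$. By linearity we may take $u=v\lambda$ with $v:k\to U$ and $\lambda:U\to k$. Now apply (1) to $e=1\otimes v$ and $b=\varphi\otimes\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Let $z\in H_p(\A;N_M)$ with $p>0$. We will represent $z$ on a finite poset, enlarge and modify the corresponding diagram, and finally contract the cycle to a single sheaf.

\textbf{I. Reduction to a finite poset:} Every small category receives a homotopy cofinal functor from a poset \cite[\S4.2.3]{HTT}, and hence, after barycentric subdivision, from the face poset of a simplicial complex. By \eqref{tw}, $z$ therefore comes from a functor $\alpha\mapsto(f_\alpha:A_\alpha\to B_\alpha)$ from the face poset $\Sigma$ of a finite simplicial complex to $\Tw(\A)$.

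Let $I$ be the poset with elements $a_\alpha,b_\alpha$ for $\alpha\in\Sigma$ and a greatest element $\infty$, where
$$a_\alpha\leq a_\beta\text{ and }b_\beta\leq b_\alpha\ \text{ if }\alpha\subset\beta,\qquad a_\alpha\leq b_\beta\ \text{ if }\alpha\cup\beta\in\Sigma.$$
Define $E:I\to\A$ by $E(a_\alpha)=A_\alpha$, $E(b_\alpha)=B_\alpha$ and $E(\infty)=0$, with $A_\alpha\to B_\beta$ the composite through $f_{\alpha\cup\beta}$. This is a functor, because any face containing $\alpha\cup\beta$ gives the same composite. The functor $\Sigma\to\Tw(\A)$ factors through $\Tw(I)$. So $z$ lies in the image of $(E,\mathrm{id})_*:H_p(I;N)\to H_p(\A;N_M)$, where $N(i,j)=N_M(Ei,Ej)$. We will show that this map is zero.

\textbf{II. Enlarging the diagram:} For $c\in I$, let $P_c$ and $J_c$ be the functors from $I$ to vector spaces which are constant with value $k$ on $\{i\geq c\}$ and on $\{i\leq c\}$ respectively, and zero elsewhere. For $c\leq c'$ there are canonical maps
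$$P_{c'}\to P_c,\qquad P_c\to J_{c'},\qquad J_{c'}\to J_c,$$
equal to the identity wherever both sides are nonzero. They span the corresponding spaces of morphisms, and these spaces vanish if $c\not\leq c'$. Let $\mathcal{U}$ be the full subcategory of the functor category on the $P_c$ and $J_c$.

For $V\in\mathcal{U}$ put $|V|=\bigoplus_iV(i)$. Let $V_1,\dots,V_r\subset|V|$ be the list consisting of the summands $V(i)$ and the graphs of the maps $V(i)\to V(i')$ for $i<i'$. A linear map $|V'|\to|V|$ belongs to $\mathcal{U}(V',V)$ exactly when it sends each $V'_l$ into $V_l$. Thus, under the trace pairing, the annihilator of $\mathcal{U}(V',V)$ in $\Hom_k(|V|,|V'|)$ is spanned by the composites
\begin{equation}\label{ann}
|V|\to|V|/V_l\to V'_l\to|V'|.
\end{equation}

The spaces $V_l\to|V|\to|V|/V_l$ form a functor $\omega$ on $\mathcal{U}\otimes\Gamma_r$. Let $\Lambda=kI\otimes\mathcal{U}\otimes\Gamma_r$, where $kI$ is the linearization of $I$. The diagram $E\otimes\omega$ is tautologically a representation of the bimodule $N\otimes\Hom_k(\omega-,\omega-)$. Apply Proposition \ref{tool}(1), and let $\Theta$ be the restriction of the new diagram to $kI\otimes\mathcal{U}\otimes\bullet$. Since $\Gamma_r(s_l,q_l)=0$, the new representation kills $x\otimes\lambda$ for all $\lambda$ of the form \eqref{ann}. We obtain maps
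$$\gamma:N(i,j)\otimes\mathcal{U}(V',V)^*\to N_M\big(\Theta(i,V),\Theta(j,V')\big),$$
natural in all four variables. As $|P_\infty|=k$, Lemma \ref{homotopy}(2) shows that the restriction of $(\Theta,\gamma)$ to $V=V'=P_\infty$ induces $(E,\mathrm{id})_*$.

Now restrict to the functor $(i,c)\mapsto\Theta(i,P_c)$ on $I\times I^{\mathrm{op}}$. The coefficients become $N\otimes D$, where $D(c,c')=\mathcal{U}(P_{c'},P_c)^*$ is $k$ for $c\leq c'$ and zero otherwise. The complex $C_*(I^{\mathrm{op}};D)$ is the chain complex of the nerve of $I^{\mathrm{op}}$, which is contractible. By the K\"unneth formula, forgetting the second coordinate gives an isomorphism
$$\mathrm{pr}_*:H_*(I\times I^{\mathrm{op}};N\otimes D)\to H_*(I;N),$$
inverse to the map induced by $i\mapsto(i,\infty)$. So it suffices to show that $(\Theta,\gamma)_*$ vanishes on $H_p(I\times I^{\mathrm{op}};N\otimes D)$.

\textbf{III. Contracting the cycle:} Identify $\Tw(I)$ with the subposet $\{(i,c):i\leq c\}$ of $I\times I^{\mathrm{op}}$. Regard $\tilde N(j,c')=N(c',j)$ as a bifunctor on $\Tw(I)$ which is constant in the first variable $(i,c)$. Define a map of bifunctors
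$$\theta:N(c',j)\to N(i,j)\otimes D(c,c')$$
to be restriction along $i\leq c'$ when $c\leq c'$; in all other cases the target is zero. The composite $\mathrm{pr}_*\theta_*$ is the isomorphism \eqref{tw}. Hence $\theta_*$ is an isomorphism, and it remains to show that $(\Theta,\gamma\theta)_*$ vanishes on $H_p(\Tw(I);\tilde N)$.

Let $C\in\A$ be the colimit of the sheaves $\Theta(i,P_c)$ over $\Tw(I)$, with structure maps $\rho_{i,c}$. For $c'\in I$ define $\beta_{c'}:C\to\Theta(c',J_{c'})$ as follows. If $c\leq c'$, then $\beta_{c'}\rho_{i,c}$ is induced by $i\leq c'$ and $P_c\to J_{c'}$. Otherwise it is zero. These maps are compatible because $\mathcal{U}(P_c,J_{c'})=0$ for $c\not\leq c'$. For $c''\leq c'$, the two composites
\begin{equation}\label{dinatural}
C\xrightarrow{\beta_{c'}}\Theta(c',J_{c'})\to\Theta(c',J_{c''}),\qquad C\xrightarrow{\beta_{c''}}\Theta(c'',J_{c''})\to\Theta(c',J_{c''})
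\end{equation}
are equal: on $\Theta(i,P_c)$ both are canonical if $c\leq c''$, and both are zero if not.

Let $\epsilon_{c'}\in\mathcal{U}(P_{c'},J_{c'})^*$ take the value $1$ on the canonical map, and put
$$\kappa:N(c',j)\to N_M\big(C,\Theta(j,P_{c'})\big),\qquad\kappa(x)=\gamma(x\otimes\epsilon_{c'})\circ\beta_{c'}.$$
This is clearly natural in $j$. It is natural in $c'$ by \eqref{dinatural}, since for $c''\leq c'$ the functionals $\epsilon_{c'}$ and $\epsilon_{c''}$ have the same image in $\mathcal{U}(P_{c''},J_{c'})^*$. The naturality of $\gamma$ also gives $\kappa(x)\circ\rho_{i,c}=\gamma\theta(x)$.

By Lemma \ref{homotopy}(1), with $e=\rho$ and $b=\kappa$, the map $(\Theta,\gamma\theta)_*$ is equal to a map induced by the constant functor with value $C$. That map factors through the homology of the category with one morphism, which is zero in positive degrees.
\end{proof}

\section{Lifting the functor}\label{lifting}

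From now on $F$ satisfies \eqref{star}. We first lift the restriction of $F$ to sheaves, then show that the lift is exact, and finally compare it with $F$ on all complexes.

Put $M=F^LF(-)\otimes\omega_X[n]$. Serre duality gives perfect pairings
\begin{equation}\label{pairing}
\langle\ ,\ \rangle:\Hom(FE,FE')\times\Hom(E',ME)\to k,\qquad\langle Fg\circ t\circ Ff,\varphi\rangle=\langle t,Mf\circ\varphi\circ g\rangle.
\end{equation}
For a sheaf $A$, condition \eqref{star} says that $F^LFA$ has no nonzero map to a sheaf placed in degree $\geq n$. So $F^LFA\in D^{\leq n-1}$, and \emph{$M$ has level $\geq1$}. In particular, for $E\in D^{\leq b}$ and a sufficiently negative bundle $P$,
\begin{equation}\label{negative}
\Hom(FE,FP[-b])=\Hom(P[-b],ME)^*=0.
\end{equation}

\begin{proposition}\label{onsheaves}
The functor $F|_{\A}$ lifts to a functor of $\infty$-categories $\Psi:\A\to\mathcal{D}(Y)$. For any two lifts $\Psi,\Psi'$ and any $m\geq0$, the natural map
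$$\pi_m\Map(\Psi,\Psi')\to\Nat(F|_{\A},F[-m]|_{\A})$$
is bijective. In particular the lift is unique up to equivalence.
\end{proposition}

\begin{proof}
Let $T_m(A,B)=\Hom(FA,FB[-m])$. For $m\geq1$ this is $\pi_m\Map(FA,FB)$ at any base point, compatibly with composition, because $\mathcal{D}(Y)$ is stable. It is zero for $m\geq n$. By \eqref{pairing} we have $T_m(A,B)=\Hom(B,MA[m])^*$, and $M[m]$ has level $\geq2$ when $m\geq1$. So Theorem \ref{vanishing} gives
\begin{equation}\label{acyclic}
H^p(\A;T_m)=0\qquad\text{for }p\geq1,\ m\geq1.
\end{equation}

By the obstruction theory of Dwyer, Kan and Smith \cite{DKS} (see also \cite[\S5]{BB}), the successive obstructions to lifting a homotopy commutative diagram through the Postnikov tower of the mapping spaces lie in the groups $H^{m+2}(\A;T_m)$, $m\geq1$. The tower is finite, so $\Psi$ exists. The space $\Map(\Psi,\Psi')$ is the homotopy end of the spaces $\Map(\Psi A,\Psi'B)$. Its Bousfield-Kan spectral sequence has the form $H^p(\A;T_m)\Rightarrow\pi_{m-p}$, and \eqref{acyclic} gives the second assertion.
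\end{proof}

For a short exact sequence $\varepsilon:0\to A\to B\xrightarrow{p}C\to0$, let $\delta_\varepsilon:FC\to FA[1]$ be the image under $F$ of the connecting morphism.

\begin{proposition}\label{exact}
The functor $\Psi$ sends every short exact sequence $\varepsilon$ to a cofiber sequence, whose connecting morphism is $\delta_\varepsilon$.
\end{proposition}

\begin{proof}
Let $Q_\varepsilon$ be the cofiber of $\Psi A\to\Psi B$. Since $\Psi(0)=0$, we have a triangle and a comparison map
$$FA\to FB\xrightarrow{\iota}Q_\varepsilon\xrightarrow{\partial}FA[1],\qquad c_\varepsilon:Q_\varepsilon\to FC,\qquad c_\varepsilon\iota=Fp,$$
all natural in $\varepsilon$. We must show that $c_\varepsilon$ is invertible and that $\partial c_\varepsilon^{-1}=\delta_\varepsilon$. Because $F$ is exact, we can choose an isomorphism $j_\varepsilon:FC\to Q_\varepsilon$ with $j_\varepsilon\circ Fp=\iota$ and $\partial j_\varepsilon=\delta_\varepsilon$. Put $\theta_\varepsilon=c_\varepsilon j_\varepsilon$, so that $\theta_\varepsilon\circ Fp=Fp$.

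Consider a morphism of sequences $\varepsilon\to\varepsilon'$, inducing $f:C\to C'$ and $q:Q_\varepsilon\to Q_{\varepsilon'}$. The map $qj_\varepsilon-j_{\varepsilon'}\circ Ff$ is killed by $\partial$, so it factors through $FB'$. Applying $c_{\varepsilon'}$ we get
\begin{equation}\label{defect}
Ff\circ\theta_\varepsilon=\theta_{\varepsilon'}\circ Ff+Fp'\circ s\qquad\text{for some }s:FC\to FB'.
\end{equation}

Call $\varepsilon$ a \emph{cover} of $C$ if $\Hom(FC,FB)=0$. By \eqref{negative}, a surjection from a sufficiently negative bundle gives a cover. Given $\varepsilon'$ and $f:C\to C'$, every sufficiently negative cover of $C$ maps to $\varepsilon'$ over $f$. Taking $f=\mathrm{id}$ in \eqref{defect}, we see that all covers of $C$ give the same endomorphism $\theta_C$ of $FC$. For general $f$, take a cover $\varepsilon'$ of $C'$ which also satisfies $\Hom(FC,FB')=0$. Then \eqref{defect} shows that $\theta$ is a natural endomorphism of $F|_{\A}$.

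We claim that $\theta=1$. By naturality, $\varphi\mapsto\langle\theta_C-1,\varphi\rangle$ defines a linear form on $H_0(\A;N_M)$, and we must show that it is zero. By Lemma \ref{homotopy}(2) and Proposition \ref{tool}(2), we may assume that $\varphi=M(p)\psi$ and $\varphi p=0$ for an epimorphism $p:B\to C$. Apply \eqref{defect} with $f=\mathrm{id}$, with $\varepsilon'$ the sequence defined by $p$, and with $\varepsilon$ a cover. It gives $\theta_C-1=\xi+Fp\circ s$, where $\xi=\theta_{\varepsilon'}-1$ satisfies $\xi\circ Fp=0$. Therefore
$$\langle\theta_C-1,\varphi\rangle=\langle\xi\circ Fp,\psi\rangle+\langle s,\varphi p\rangle=0,$$
which proves the claim.

Now let $\varepsilon'$ be arbitrary, and map a cover $\varepsilon$ to it over the identity of $C$. Then $j=qj_\varepsilon$ satisfies $c_{\varepsilon'}j=\theta_C=1$ and $\partial j=\delta_{\varepsilon'}$. As $Q_{\varepsilon'}\cong FC$ and $\End(FC)$ is finite dimensional, $c_{\varepsilon'}$ is invertible with inverse $j$.
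\end{proof}

The next lemma is a variant of the extension arguments in \cite{orlov,twisted}, with \eqref{negative} in place of the vanishing of negative Ext groups.

\begin{lemma}\label{extend}
Let $G:D(X)\to D(Y)$ be a triangulated functor, not assumed $k$-linear. An isomorphism $\eta:F|_{\A}\to G|_{\A}$ which is compatible with the connecting morphisms of short exact sequences extends to an isomorphism of triangulated functors $F\to G$.
\end{lemma}

\begin{proof}
We first show that for $a<b$ a natural transformation $\eta:F\to G$ on $D^{[a,b-1]}$ extends uniquely to $D^{[a,b]}$. Given $E\in D^{[a,b]}$, choose a triangle
$$P[-b]\to E\xrightarrow{q}E'\xrightarrow{r}P[1-b]$$
as in \eqref{shorten} with $\Hom(FE,GP[-b])=0$. This is possible by \eqref{negative}, since $GP\cong FP$. We have $Gr\circ\eta_{E'}\circ Fq=\eta_{P[1-b]}\circ F(rq)=0$. Hence there is a unique $\eta_E$ with
\begin{equation}\label{define}
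Gq\circ\eta_E=\eta_{E'}\circ Fq.
\end{equation}

Let $f:E_1\to E_2$ be a morphism in $D^{[a,b]}$. Take any such triangle for $E_2$ which also satisfies $\Hom(FE_1,GP_2[-b])=0$. Then take one for $E_1$ with $\Hom(P_1[-b],E_2')=0$, so that $q_2f$ factors through $q_1$. It follows that $Gq_2$ kills $Gf\circ\eta_{E_1}-\eta_{E_2}\circ Ff$, and this difference is therefore zero. For $f=\mathrm{id}$ this shows that $\eta_E$ does not depend on the triangle, and in general it shows naturality. For $E\in D^{[a,b-1]}$ the given $\eta_E$ satisfies \eqref{define}, so we have an extension.

Thus the shift of $\eta$ to $\A[-a]$ has a unique extension $\eta^a$ to $D^{\geq a}$, and the $\eta^a$ are shifts of one another. If $E$ is a sheaf and $b=0$, the map $q$ is the connecting morphism of a short exact sequence. So the hypothesis and \eqref{define} show that $\eta^{-1}$ (the extension for $a=-1$) agrees with $\eta$ on $\A$. By uniqueness all the $\eta^a$ agree where they are defined. They give a natural transformation commuting with shifts. It is invertible on sheaves, hence on all of $D(X)$.
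\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
By \cite[Corollary 7.4.12]{BCKW}, restriction identifies the $\infty$-category of exact functors $\mathcal{D}(X)\to\mathcal{D}(Y)$ with that of the functors $\A\to\mathcal{D}(Y)$ which preserve finite sums and send short exact sequences to cofiber sequences. By Proposition \ref{exact}, $\Psi$ extends to an exact functor on $\mathcal{D}(X)$. By Lemma \ref{extend} the extension is a lift of $F$, and by Proposition \ref{onsheaves} it is the only one up to equivalence.

Exact functors between $\Q$-linear stable $\infty$-categories are $\Q$-linear in a unique way, because $\Q$ is a localization of the sphere spectrum. The $\Q$-schemes $X$ and $Y$ are quasi-compact and separated. So by \cite[Theorem 8.9]{toen} or \cite[Theorem 1.2]{BFN}, integral transforms identify $\mathcal{D}_{\mathrm{qc}}(X\times_{\Q}Y)$ with the $\infty$-category of exact functors $\mathcal{D}(X)\to\mathcal{D}_{\mathrm{qc}}(Y)$. This gives $\K$ and its uniqueness.
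\end{proof}

\section{Descending the kernel to the ground field}\label{descent}

Let $R=k\otimes_{\Q}k$ and let $\mathfrak{a}$ be the kernel of the multiplication map $R\to k$. The scheme $X\times_{\Q}Y$ is flat over $R$, and $\mathfrak{a}$ defines the closed immersion $i:X\times Y\to X\times_{\Q}Y$. The functor with kernel $i_*K$ is $\Phi_K$, so our task is to write $\K$ in the form $i_*K$.

The preceding proof and Proposition \ref{onsheaves} give
\begin{equation}\label{endo}
\Hom(\K,\K[-m])=\Nat(F|_{\A},F[-m]|_{\A})\qquad(m\geq0).
\end{equation}
The elements $\lambda\otimes1$ and $1\otimes\lambda$ of $R$ act on $FA$ as $F(\lambda)$ and as $\lambda$. Since $F$ is $k$-linear, \eqref{endo} shows that \emph{$\mathfrak{a}$ acts as zero on $\K$} in the derived category.

We will use the standard fact that $K\in D_{\mathrm{qc}}(X\times Y)$ is bounded coherent if $\bigoplus_j\Hom(G,K[j])$ is finite dimensional for a compact generator $G$ (see \cite[\S8.3]{toen}). We can take $G=G_X\boxtimes G_Y$ for compact generators of the two factors \cite{generators}.

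\begin{proof}[Proof of Theorem \ref{main}]
\textbf{I. Case (1):} Suppose that $X=X_0\times_{k_0}k$ for a number field $k_0\subset k$. The argument for $Y$ is the same, with the two factors exchanged. The subscheme $X\times_{k_0}Y$ is open and closed in $X\times_{\Q}Y$. The idempotent of its complement lies in $\mathfrak{a}$, so we may regard $\K$ as an object on $X\times_{k_0}Y$. The projection $X\to X_0$ gives an affine morphism
$$r:X\times_{k_0}Y\to X_0\times_{k_0}Y=X\times Y,\qquad ri=\mathrm{id}.$$
Put $K=r_*\K$. If $G_X$ is pulled back from $X_0$, then $\Hom(G,K[j])=\Hom(G_Y,F(G_X^\vee)[j])$. So $K$ is bounded coherent.

Choose a transcendence basis $(t_l)$ of $k$ over $\Q$, and put $x_l=t_l\otimes1-1\otimes t_l$. Since $k$ is separable algebraic over $\Q(t_l)_l$, the $x_l$ generate the maximal ideal of $R_{\mathfrak{a}}$, and every finite set $T$ of them is a regular sequence. Elements outside $\mathfrak{a}$ act invertibly on $\K$. Hence
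$$i_*i^*\K=\K\stackrel{L}{\otimes}_Rk=\operatorname*{colim}_T\ \K\otimes_R\mathrm{Kos}(T),$$
where $\mathrm{Kos}(T)$ is the Koszul complex. Each $x_l$ acts as zero on any direct sum of shifts of $\K$. By induction on the size of $T$, the object $\K\otimes_R\mathrm{Kos}(T)$ is such a sum, and the map to it from $\K$ is a split monomorphism. Applying $r_*$, we find that $K\to i^*\K$ is a filtered colimit of split monomorphisms.

By Serre duality there is a compact object $K'$ with $\Hom(-,K)=\Hom(K',-)^*$ on $D_{\mathrm{qc}}(X\times Y)$. By compactness, $\Hom(K',K)\to\Hom(K',i^*\K)$ is injective. Dualizing, we get a retraction $i^*\K\to K$. Its adjoint $\K\to i_*K$ becomes the identity after applying $r_*$. As $r$ is affine, it is an isomorphism, and so $F\cong\Phi_K$.

If also $F\cong\Phi_{K_1}$, then $i_*K_1\cong\K$ by Theorem \ref{lift}, and therefore $K_1\cong r_*\K=K$.

\textbf{II. Case (2):} Let $\mathcal{E}$ be the connective cover of the derived endomorphism algebra of $\K$, an associative $R$-algebra. By \eqref{endo}, $\pi_m\mathcal{E}=0$ for $m\geq2$. So $\mathcal{E}$ is a square-zero extension of $\pi_0\mathcal{E}$ by $(\pi_1\mathcal{E})[1]$. The obstruction to lifting $k=R/\mathfrak{a}\to\pi_0\mathcal{E}$ to a map of $R$-algebras $k\to\mathcal{E}$ lies in the Hochschild cohomology group
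$$\Ext^3_B(k,\pi_1\mathcal{E}),\qquad B=k\stackrel{L}{\otimes}_Rk,$$
see \cite[\S7.3.5 and \S7.4.1]{HA}. The Koszul resolution above shows that $B$ is an exterior algebra on generators of homological degree $1$. Thus $k\stackrel{L}{\otimes}_Bk$ has homology only in even degrees, and the group vanishes.

It follows that $\K$ is a module over the $R$-algebra $k$ in $\mathcal{D}_{\mathrm{qc}}(X\times_{\Q}Y)$. This means that $\K\cong i_*K$ for some $K\in D_{\mathrm{qc}}(X\times Y)$. Again $\Hom(G,K[j])=\Hom(G_Y,F(G_X^\vee)[j])$, so $K$ is bounded coherent.
\end{proof}

\section{An example}\label{sec:example}

We finish by constructing a kernel on $X\times_{\Q}X$ which is killed by $\mathfrak{a}$ and yet does not come from $X\times X$. The uniqueness in Theorem \ref{lift} then shows that the associated functor has no kernel over $k$. The class $o$ below is the usual obstruction to deforming a sheaf, as in \cite[Appendix]{HT}.

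\begin{proof}[Proof of Theorem \ref{example}]
Let $t\in k$ be the $j$-invariant of $E$. Choose a model $E_1$ of $E$ over $\Q(t)$, and put $X_1=E_1\times\pr^{n-1}_{\Q(t)}$ and $W=X_1\times_{\Q}X$, the first product being over $\Q(t)$. The function $x=t\otimes1-1\otimes t$ defines a Cartier divisor $h:X\times X\to W$. For $\Ol_\Delta$ we have a triangle
$$\Ol_\Delta[1]\xrightarrow{s}h^*h_*\Ol_\Delta\xrightarrow{\epsilon}\Ol_\Delta\xrightarrow{o}\Ol_\Delta[2],$$
where $\epsilon$ is the counit. Write $B=h_*\Ol_\Delta$.

\textbf{I. $o\neq0$ and $o^2=0$:} If $o=0$, a retraction of $s$ gives by adjunction an extension of $B$ by $B$ which is flat over $k[x]/(x^2)$. This deformation of $\Ol_\Delta$ is a line bundle on a flat deformation of the diagonal. The latter is the graph of an isomorphism between the trivial first order deformation of $X$ and the one obtained by replacing $t$ with $t+x$. No such isomorphism exists, since the $j$-invariant varies to first order and so the Kodaira-Spencer class is nonzero.

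The class $o$ is the exterior product of the corresponding class on $E\times E$ with the identity of the structure sheaf of the diagonal of $\pr^{n-1}$. Since $\Ext^4$ between sheaves vanishes on the surface $E\times E$, we have $o^2=0$.

\textbf{II. A complex on $W$:} As $o^2=0$, there is $\theta^\flat:h^*B\to\Ol_\Delta[3]$ with $\theta^\flat s=o[1]$. Let $\theta:B\to B[3]$ be its adjoint, and let $\K_1$ be a cone of $\theta$.

The complex $\K_1$ is not of the form $h_*K$. Otherwise the truncation triangle of $K$ would give $\theta=h_*\theta_0$ for some $\theta_0$. Then $\theta^\flat=\theta_0\epsilon$, and so $o[1]=\theta^\flat s=0$.

However, $x$ acts as zero on $\K_1$. To see this, let $\eta:\mathrm{id}\to h_*h^*$ be the unit. The map $\rho=h_*\epsilon$ is a retraction of $\eta_B$. So $h_*o=0$, and $(\eta_B,h_*s):B\oplus B[1]\to h_*h^*B$ is an isomorphism. The two maps
$$\theta\circ\rho\qquad\text{and}\qquad\rho[3]\circ h_*h^*\theta=h_*\theta^\flat$$
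both restrict to $\theta$ on the first summand and to zero on the second, so they are equal. Complete $(\rho,\rho[3])$ to a morphism of triangles by a map $\rho':h_*h^*\K_1\to\K_1$. By the five lemma $\rho'\eta_{\K_1}$ is invertible. Since $\eta_{\K_1}\circ x=0$, the assertion follows.

\textbf{III. The functor:} Choose a derivation $\partial$ of $k$ with $\partial t=1$, and consider the ring homomorphism
$$R\to k[[x]],\qquad a\otimes b\mapsto b\sum_{m\geq0}\partial^m(a)\frac{x^m}{m!}.$$
It sends $\mathfrak{a}$ into $(x)$, and on $\Q(t)\otimes_{\Q}k$ it is the completion at $(x)$. Let $g:\hat W\to X\times_{\Q}X$ be the corresponding base change, and let $r:X\times_{\Q}X\to W$ be the projection. Put
$$\K=g_*(rg)^*\K_1.$$
By II, $\mathfrak{a}$ acts as zero on $\K$. The cohomology sheaves of $\K_1$ are killed by $x$, so $r_*\K\cong\K_1$, and there is a triangle $i_*\Ol_\Delta[3]\to\K\to i_*\Ol_\Delta[1]\to i_*\Ol_\Delta[4]$.

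Hence $F=\Phi_{\K}$ is a $k$-linear exact endofunctor of $D(X)$ which sends sheaves into $D^{[-3,-1]}$. As $n\geq3$, it satisfies \eqref{star}. If $F\cong\Phi_K$ for some $K\in D^b_{\mathrm{Coh}}(X\times X)$, then $\K\cong i_*K$ by Theorem \ref{lift}. This would give $\K_1\cong r_*i_*K=h_*K$, contradicting II.
\end{proof}

\end{document}
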